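\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{Smooth and Singular Points of the Space of Harmonic Tori in $\mathbb{S}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the space of spectral triples of harmonic tori in $\mathbb{S}^3$ is a surface on an open and dense subset of its parameter space. The theorem of Carberry and Ogilvie asserts this on a slightly larger set, and in that form it is false. When the two differentials have no common root, their argument needs a certain linear functional to be nonzero. We prove their theorem at every point except those where this functional vanishes, and the same argument proves their theorem on conformal maps in full. We then construct a spectral triple of genus five at which the functional vanishes and two branches of the space cross.
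\end{abstract}

\section{Introduction}

In this paper we study the local structure of the space $\M_g$ of spectral triples of genus $g$. Such a triple is a real hyperelliptic curve with two meromorphic differentials whose periods are integral. By a theorem of Hitchin~\cite{Hit}, it determines a harmonic map from a torus to $\mathbb{S}^3$ once a suitable line bundle is chosen. Carberry and Ogilvie~\cite{CO} encode a triple by polynomials $(P,b^1,b^2)$. Their main theorem states that $\M_g\cap\U_{ab}$ is a two-dimensional manifold, where $\U_{ab}$ is the open set on which the three polynomials have no common root and $b^1,b^2$ have at most two. They obtain a companion result for conformal maps.

We do not prove the main theorem as stated, because it is false. When $b^1$ and $b^2$ are coprime, the tangent space is identified in~\cite{CO} with the kernel of a linear functional $R$ on a real three-dimensional space. The kernel is taken to be a plane, which presumes that $R$ is not identically zero. Let $\E$ be the set of triples at which it is. We show that every point of $\M_g\cap\U_{ab}$ outside $\E$ is a smooth point of dimension two, as are the conformal points treated in~\cite{CO} (Theorem~\ref{thm:smooth}). We also show that near some point of $\E$ the space $\M_5$ is a union of two crossing surfaces (Theorem~\ref{thm:singular}), so the extra hypothesis cannot be dropped. Removing $\E$ still leaves an open and dense set of parameters (Corollary~\ref{cor:dense}). All our comments on~\cite{CO} concern the arXiv version of February 2018; we have not compared the journal version.

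The method is that of Whitham deformations~\cite{FFM,Kri,GS}, which were applied to constant mean curvature tori in~\cite{KSS,CSa,CSb}. The polynomial equations~\eqref{eqn:whitham} and~\eqref{eqn:Q} below come from this literature, and appear in the present setting in~\cite{CO}. There they are solved case by case, by means of B\'ezout identities and confluent Vandermonde matrices. We never solve them. Counting equations shows that the tangent space has dimension at least two, so an upper bound is all that is required. Hasse, Ogilvie and Schmidt~\cite[Lemma~2.2]{HOS} use this strategy for sinh-Gordon spectral curves, with no closing conditions and at most one common root, and theirs is the closest earlier argument. What we add is that, once the common factor of the differentials is divided out, one degree count handles all of the cases, conformal or not.

The counterexample is obtained by opening two nodes on the unit circle. This technique goes back to~\cite{EKT,Jag}. Its effect on the ratio $b^1/b^2$ is studied in~\cite{CSa,CSb}, and the smoothness of the periods at such nodes in~\cite{Ogi}. We prove directly the few facts that we need. The last step is the familiar argument for bifurcation from a simple eigenvalue~\cite{CR}.

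Section~\ref{sec:prelim} presents $\M_g$ locally as a fibre of a period map. Section~\ref{sec:deform} contains the one lemma needed for smoothness, and Section~\ref{sec:tangent} completes that proof. The counterexample occupies Section~\ref{sec:singular}. Section~\ref{sec:conseq} describes $\E$ algebraically and shows that it is empty in genus zero and one.

\section{Preliminaries}\label{sec:prelim}

Let $\Pol^k$ be the space of complex polynomials in $\zeta$ of degree at most $k$, which is zero for $k<0$. We regard its elements as sections of $\mathcal{O}(k)$, so that a drop in degree counts as a root at $\infty$. Subscripts denote coefficients. The \emph{real} polynomials $\Pol^k_\R$ are those with $u_{k-j}=\bar u_j$ for all $j$. For $k\geq0$ they form a real vector space of dimension $k+1$, and the roots of each are symmetric under $\zeta\mapsto1/\bar\zeta$.

In the polynomial description of~\cite[Section~2]{CO}, a spectral triple with nonsingular curve of genus $g$ is a triple $(P,b^1,b^2)$ with the following properties.
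\begin{enumerate}[label=(P.\arabic*)]
\item\label{P:curve} Curve: $P=\prod_{j=0}^g(\zeta-\alpha_j)(1-\bar\alpha_j\zeta)$ for distinct points $\alpha_j$ of the open unit disc. We write $\Sigma$ for the compact curve $\eta^2=P$.
\item\label{P:res} Differentials: $b^i\in\Pol^{g+3}_\R$ and $P_1b^i_0=2P_0b^i_1$. Thus $\Theta^i=b^i\,d\zeta/(\zeta^2\eta)$ has at most double poles over $0$ and $\infty$, and no residues.
\item\label{P:indep} Independence: The principal parts of $\Theta^1,\Theta^2$ are independent over $\R$. Equivalently, so are the numbers $\omega^i$ defined by $(b^i_0,b^i_1)=\omega^i(2P_0,P_1)$.
\item\label{P:periods} Periods: Every period of $\Theta^i$ belongs to $2\pi\iu\Z$.
\item\label{P:closing} Closing: So does the integral of $\Theta^i$ along a path $\gamma_\pm$ joining the two points over $\zeta=\pm1$.
\end{enumerate}

\begin{defn}
Let $\X$ be the set of triples satisfying \ref{P:curve}--\ref{P:indep}, and $\M_g\subset\X$ the set of those satisfying all five conditions.
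\end{defn}

The $\alpha_j$ are local coordinates for $P$. Since $(P_0,P_1)\neq0$, condition~\ref{P:res} confines each $b^i$ to a real vector space of dimension $g+2$, and~\ref{P:indep} is an open condition. Hence $\X$ is a real-analytic manifold of dimension $4g+6$.

The curve has the involutions $\sigma(\zeta,\eta)=(\zeta,-\eta)$ and $\rho(\zeta,\eta)=(1/\bar\zeta,\bar\zeta^{-g-1}\bar\eta)$, and we have $\sigma^*\Theta^i=-\Theta^i$ and $\rho^*\Theta^i=-\overline{\Theta^i}$. Let $\Gamma\cong\Z^{2g+2}$ be the group of relative homology classes generated by the closed cycles and $\gamma_\pm$. It is preserved by $\rho$, because $\rho$ fixes every point over the unit circle. Integration of $\Theta^i$ therefore gives an element of
\[
H=\{\ell\in\operatorname{Hom}(\Gamma,\C)\mid \ell\circ\rho_*=-\bar\ell\,\}.
\]
This is the fixed set of an antilinear involution, so it has real dimension $2g+2$. Contours that avoid $0,\infty$ and the branch points can be carried to nearby curves. Near any $p\in\M_g$ we thus obtain a real-analytic \emph{period map} $\Phi$ from $\X$ to $H^2\cong\R^{4g+4}$. As $2\pi\iu\Z$ is discrete, $\M_g$ agrees near $p$ with the fibre of $\Phi$ through $p$. Consequently
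\begin{equation}\label{eqn:lower}
\dim\ker d\Phi_p\geq2,
\end{equation}
and if equality holds then $\Phi$ is a submersion at $p$ and $\M_g$ is a real-analytic surface near $p$.

\emph{Notation.} We write $b=(b^1,b^2)$ and $\Theta=(\Theta^1,\Theta^2)$, and for any two pairs we put $[b,u]=b^1u^2-b^2u^1$. A dot denotes the derivative along a tangent vector. Let $d$ be the number of common roots of $b^1,b^2$ in $\CP^1$, counted with multiplicity. Dividing by a real greatest common divisor leaves a pair $\tilde b\in(\Pol^{g+3-d}_\R)^2$ with no common root.

\begin{defn}
A triple in $\X$ is \emph{admissible} if $P,b^1,b^2$ have no common root in $\C^\times$.
\end{defn}

A triple is \emph{conformal} when $P_0=0$. In that case $b_0=0$ and $b_1\neq0$, so $0$ and $\infty$ are simple common roots. The results of~\cite{CO} concern the admissible spectral triples in three cases: (a) $d=0$; (b) nonconformal with $d=1$ or $2$; and (e) conformal with $d=2$. Cases (a) and (b) together make up $\M_g\cap\U_{ab}$.

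\section{Deformations that Preserve Periods}\label{sec:deform}

\begin{lem}\label{lem:c}
At an admissible point of $\X$, let $v$ be a tangent vector along which the integrals of $\Theta$ over closed cycles are stationary. There is a unique $\hat c\in(\iu\Pol^{g+3}_\R)^2$ such that
\[
\dot\Theta=d\Big(\frac{\hat c}{\zeta\eta}\Big).
\]
The linear map $v\mapsto\hat c$ is injective, and $[\tilde b,\hat c]$ vanishes at all $2g+2$ roots of $P$.
\end{lem}

\begin{proof}
The differential
\[
\dot\Theta=\frac{2P\dot b-\dot Pb}{2\zeta^2\eta^3}\,d\zeta
\]
is odd under $\sigma$, and its integral over every closed cycle avoiding its poles is zero. It therefore has a unique odd primitive, whose value at $\xi\in\Sigma$ is $\frac12\int_{\sigma\xi}^{\xi}\dot\Theta$. This primitive has at most simple poles at the branch points in $\C^\times$. Over $0$ it has at most simple poles if $P_0\neq0$, and at most a triple pole if $P_0=0$, since then $b_0=0$. Its product with $\zeta\eta$ is thus a polynomial $\hat c$. The symmetry under $\rho$ gives $\zeta^{g+3}\overline{\hat c(1/\bar\zeta)}=-\hat c(\zeta)$, so $\hat c\in(\iu\Pol^{g+3}_\R)^2$. Comparing the two expressions for $\dot\Theta$,
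\begin{equation}\label{eqn:whitham}
2P\dot b-\dot Pb=2P(\zeta\hat c'-\hat c)-\zeta P'\hat c.
\end{equation}

Now $\dot P(\alpha_j)=-P'(\alpha_j)\dot\alpha_j$. If $\alpha_j\neq0$, evaluating~\eqref{eqn:whitham} at $\alpha_j$ gives
\begin{equation}\label{eqn:root}
\hat c(\alpha_j)=-\dot\alpha_j\,b(\alpha_j)/\alpha_j.
\end{equation}
If $\alpha_j=0$, the linear term of~\eqref{eqn:whitham} is $2P_1\dot b_0-\dot P_0b_1=-3P_1\hat c_0$, and the derivative of~\ref{P:res} is $P_1\dot b_0=2\dot P_0b_1$. Together these give $\hat c(0)=\dot\alpha_jb_1$.

In both cases, by admissibility, $\hat c(\alpha_j)$ is $\dot\alpha_j$ times a nonzero multiple of $\tilde b(\alpha_j)$. Hence $[\tilde b,\hat c]$ vanishes at $\alpha_j$, and by reality at $1/\bar\alpha_j$. If $\hat c=0$ then every $\dot\alpha_j$ is zero, so $\dot P=0$, and then $\dot b=0$ by~\eqref{eqn:whitham}.
\end{proof}

\section{The Tangent Space to $\M_g$}\label{sec:tangent}

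Case (a) requires one more definition. In this case $P_0\neq0$, so $b^1$ and $b^2$ have degree exactly $g+3$ by~\ref{P:indep}.

\begin{defn}
At a point of $\X$ with $d=0$, define $R:\Pol^2\to\C$ by
\[
R(Q)=\sum_{b^2=0}\res\frac{QP}{b^1b^2}\,d\zeta.
\]
Let $\E$ be the set of spectral triples with $d=0$ at which $R$ is identically zero.
\end{defn}

Suppose that $QP=[b,u]$ with $u\in(\Pol^{g+2})^2$. Then $QP/(b^1b^2)=u^2/b^2-u^1/b^1$, so $R(Q)=u^2_{g+2}/b^2_{g+3}$. The coefficient of $\zeta^{2g+5}$ in $[b,u]$ is zero, and therefore
\begin{equation}\label{eqn:top}
u_{g+2}=R(Q)\,b_{g+3}.
\end{equation}
Up to a nonzero factor, $R$ is the functional of the same name in~\cite[Section~5]{CO}.

\begin{thm}\label{thm:smooth}
Let $p\in\M_g\setminus\E$ be admissible with $d\leq3$. Then $\M_g$ is a two-dimensional real-analytic manifold near $p$. This applies to every point in cases (b) and (e), and to every point in case (a) with $R\not\equiv0$.
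\end{thm}

\begin{proof}
By~\eqref{eqn:lower} it suffices to show that $\dim\ker d\Phi_p\leq2$. Take $v$ in the kernel and let $\hat c$ be given by Lemma~\ref{lem:c}. The integrals of $\dot\Theta$ along $\gamma_\pm$ vanish and its primitive is odd, so $\hat c(\pm1)=0$. Write $\hat c=(\zeta^2-1)c$ with $c\in(\Pol^{g+1}_\R)^2$. By the lemma, $c$ determines $v$, and
\begin{equation}\label{eqn:Q}
[\tilde b,c]=QP\qquad\text{for some }Q\in\Pol^{2-d}_\R.
\end{equation}
If $Q=0$ then $c=h\tilde b$ with $h\in\Pol^{d-2}_\R$, because $\tilde b$ vanishes nowhere. Therefore
\[
\dim\ker d\Phi_p\leq\dim\Pol^{2-d}_\R+\dim\Pol^{d-2}_\R.
\]
For $d=1,2,3$ the right side is $2+0$, $1+1$ and $0+2$ respectively.

For $d=0$ the map $v\mapsto Q$ is injective, and $R(Q)=0$ by~\eqref{eqn:top} with $u=c$. Since $R\not\equiv0$ and $\Pol^2_\R$ spans $\Pol^2$, this confines $Q$ to a proper subspace of the three-dimensional space $\Pol^2_\R$.
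\end{proof}

The case $d=3$ is not covered by the theorems of~\cite{CO}. Its tangent vectors all have $Q=0$.

\section{A Singular Point of $\M_5$}\label{sec:singular}

We now show that $\E$ has to be excluded. The plan is to find a surface in $\M_5$, consisting of triples that are even in $\zeta$, on which $R$ passes through zero. A second branch of $\M_5$ is then forced to cross it. We begin with a local model of $\M_g$ that is valid on $\E$ as well.

\begin{lem}\label{lem:Y}
Near a point with $d=0$, the space $\M_g$ is the zero set of an analytic function $s$ on a three-dimensional manifold $Y$. Along $\M_g$ there is a continuous family of isomorphisms $Q:TY\to\Pol^2_\R$ such that $ds=2\iu R(Q)$.
\end{lem}

\begin{proof}
Move the endpoints of $\gamma_-$ to lie over $-e^{\iu s}$. This extends $\Phi$ to a map from $\X\times\R$ to $H^2$. Let $Y$ be its fibre through the given point at $s=0$, so that locally $\M_g=Y\cap\{s=0\}$.

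At a point of $\M_g$, a vector $(v,\dot s)$ in the kernel of the extended map satisfies
\[
\hat c(1)=0,\qquad \hat c(-1)=-\iu\dot s\,b(-1).
\]
Hence $[b,\hat c]=(\zeta^2-1)QP$ with $Q\in\Pol^2_\R$. If $Q=0$ then $\hat c$ is a constant multiple of $b$. The constant is zero because $b(1)\neq0$, so $v=0$ and $\dot s=0$. The kernel has dimension at least three by counting. Thus $Q$ is an isomorphism, the extended map is a submersion, and $Y$ is a manifold. Continuity of $Q$ follows from the integral formula for $\hat c$ in the proof of Lemma~\ref{lem:c}.

Finally, write $\hat c=(\zeta^2-1)u+\frac{\iu}{2}\dot s(\zeta-1)b$. Then $u\in(\Pol^{g+2})^2$, $[b,u]=QP$ and $u_{g+2}=-\frac{\iu}{2}\dot s\,b_{g+3}$. Now apply~\eqref{eqn:top}.
\end{proof}

\emph{Even triples.} Let $m$ be $1$ or $3$ and put $g=2m-1$. For $w\in\R$, introduce the coordinate $x$ by $\zeta=e^{\iu(x-w)/2}$. Let $f$ be a trigonometric polynomial in $x$ of degree $m$, positive on $\R$ and with simple roots. Let $\beta$ be a pair of real trigonometric polynomials of degree $(m+1)/2$ whose leading Fourier coefficients are independent over $\R$. Put
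\[
P=\zeta^{2m}f,\qquad b=2\zeta^{m+1}\beta,\qquad\text{so that}\qquad \Theta=\iu\phi\,dx,\quad\phi=\beta/\sqrt f.
\]
A rescaling $(P,b)\mapsto(\lambda^2P,\lambda b)$ achieves~\ref{P:curve} and changes neither $\Theta$ nor $R$. The polynomials are even, so~\ref{P:res} holds and we have a point of $\X$.

From here on dashes denote derivatives in $x$, unless another variable is named. Assume that $d=0$. The contributions of $Q_0$ and $Q_2$ to $R(Q)$ cancel under $\zeta\mapsto-\zeta$, which leaves
\begin{equation}\label{eqn:r}
R(Q)=\frac{\iu}{4}\,r\,Q_1,\qquad r=\sum_{\beta^2=0}\res\frac{f\,dx}{\beta^1\beta^2}\in\R.
\end{equation}
The sum is over roots modulo $2\pi$. A simple root of $\beta^2$ contributes the value there of $1/[\phi,\phi']$.

Consider a deformation through even triples that fixes $w$ and infinitesimally preserves the periods over closed cycles. Let $q$ be the primitive of $\phi\,dx$ that vanishes at a root $z_0$ of $f$, and suppose that $\operatorname{Re}z_0$ is held fixed. Put $\theta=\dot q$ and $T=[\phi,\theta]$. We shall use the following fact twice.
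\begin{itemize}
\item[$(*)$] $T$ is a real trigonometric polynomial of degree at most one, and $T\equiv0$ only for the zero tangent vector.
\end{itemize}
Indeed, $\iu\theta=\hat c/(\zeta\eta)$, and $\hat c$ is even by its uniqueness. So $T$ is a constant multiple of $[b,\hat c]/(\zeta^2P)$, where $[b,\hat c]/P$ is an even polynomial of degree at most four by Lemma~\ref{lem:c}. If $T\equiv0$ then $\theta=\mu\phi$ for a real constant $\mu$, and~\eqref{eqn:root} gives $\dot z_0=-\mu$. Thus $\mu=0$, and the vector is zero by Lemma~\ref{lem:c}.

\emph{A family of genus five.} For $a>1$, $0<x_1<x_2<2\pi$ and small $\delta=(\delta_1,\delta_2)$, put
\[
f=f_0f_1f_2,\qquad f_0=a-\cos x,\qquad f_k=t_k^2+\delta_k,\qquad t_k=2\sin\frac{x-x_k}{2}\quad(k=1,2).
\]
When $\delta_1,\delta_2>0$, the roots of $f_k$ modulo $2\pi$ are $z_k$ and $\bar z_k$, where $z_k$ lies vertically above $x_k$ and $x_0=0$. We require that the integral of $\phi\,dx$ vanish on a fixed loop around each of the three pairs $z_k,\bar z_k$. These are three real linear conditions on each component of $\beta$, and they are analytic in the parameters for all small $\delta$.

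At $\delta=0$ the conditions for $k=1,2$ say that $t_1t_2$ divides $\beta$. The condition for $k=0$ then says that each component of the quotient is a combination of $\sin x$ and $\cos x-\kappa$. Here $\kappa$ is the mean of $\cosh y$ over $\{y\mid\cosh y<a\}$ with weight $(a-\cosh y)^{-1/2}$, so that
\[
1<\kappa<a.
\]
The solutions thus form a plane in a five-dimensional space, and the three conditions are independent. Extend the basis $t_1t_2(\sin x,\cos x-\kappa)$ analytically to small $\delta$, and let $\beta$ be the image of this basis under a real $2\times2$ matrix $M$ near the identity. We obtain a family with nine parameters $(a,x_1,x_2,M,\delta)$. For $\delta_1,\delta_2>0$ these parameters, together with $w$, map to $\X$ by an immersion.

Take $\sqrt f>0$ on the real axis, and integrate along that axis and the vertical segments to the roots. Let $I=(I_0,I_1,I_2)$ consist of the integrals of $\phi\,dx$ between consecutive points of $z_0,z_1,z_2,z_0+2\pi$. By the loop conditions, $I\in\R^6$ and $q$ is real on $\R$. The homology of $\Sigma$ is generated by cycles that run between two branch points along these segments and return on the other sheet. So every period of $\Theta$ is an integer combination of $2\iu I_0$, $2\iu I_1$ and $2\iu I_2$. Since $q(w+2\pi)=q(w)+I_0+I_1+I_2$, we conclude that
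\begin{equation}\label{eqn:integral}
(P,b^1,b^2)\in\M_5\quad\text{whenever}\quad(I,q(w))\in\pi\Z^8.
\end{equation}

At $\delta=0$ we have $\phi=\pm\psi$, where
\[
\psi=\frac{M(\sin x,\ \cos x-\kappa)}{\sqrt{a-\cos x}},\qquad V:=[\psi,\psi']=\det M\,\frac{\kappa\cos x-1}{a-\cos x}.
\]
The pair $\psi$ belongs to an even triple of genus one with $d=0$. Let $r_0$ be the value of $r$ for that triple, and put $V_k=V(x_k)$.

\begin{lem}\label{lem:nodes}
The map $I$ extends analytically across $\delta=0$. There its entries are, up to sign, the integrals of $\psi\,dx$ between consecutive points of $z_0,x_1,x_2,z_0+2\pi$.

Near a parameter with $\delta=0$, $M=1$ and $V_1V_2\neq0$, the triples with $\delta_1,\delta_2>0$ have $d=0$. The function $r$ also extends analytically, with
\[
r=r_0-\frac{2}{V_1}-\frac{2}{V_2}\qquad\text{at }\delta=0.
\]
\end{lem}

\begin{proof}
Use $t=t_k$ as a coordinate on a small disc about $x_k$, and write $\phi\,dx=F(t)\,dt/\sqrt{t^2+\delta_k}$. Here $F$ is holomorphic and depends analytically on the parameters. By the loop condition, a primitive $\tilde q$ of $\phi\,dx$ is single valued on the double cover of the disc. The function $\tilde q-\tilde q(z_k)$ is odd, so it is $\sqrt{t^2+\delta_k}$ times a holomorphic function of $t$. Integrating around the boundary of the disc, with the square root close to $t$, gives
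\[
\tilde q(z_k)=\frac{1}{2\pi\iu}\oint\frac{\tilde q\,dt}{\sqrt{t^2+\delta_k}}.
\]
Normalise $\tilde q$ to vanish at either real boundary point. The right side is then analytic for all small $\delta$, and equals $\tilde q(x_k)$ at $\delta=0$. The remaining parts of the paths defining $I$ stay away from $x_1$ and $x_2$, so the first claim follows.

For the second claim, expand the loop condition in $\delta_k$, with derivatives of $F$ taken in $t$:
\[
F(0)=\tfrac14\delta_kF''(0)+O(\delta_k^2).
\]
At $\delta=0$ we have $F=\pm t\psi\,dx/dt$ and $dx/dt=1+O(t^2)$. Hence $F'(0)=\pm\psi(x_k)$ and $F''(0)=\pm2\psi'(x_k)$ there, with the same sign. Since $\cos x_k\neq\kappa$, the second component of $F$ has a simple root $t_*$ near $0$. This root is analytic in the parameters and divisible by $\delta_k$. At $t_*$,
\[
[\phi,\phi']=\Big(\frac{dt}{dx}\Big)^3\frac{[F,F'](t_*)}{t_*^2+\delta_k}
=\frac{\frac14\delta_k[F''(0),F'(0)]+O(\delta_k^2)}{\delta_k+O(\delta_k^2)}.
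\]
After cancelling $\delta_k$ this is analytic, with value $-V_k/2\neq0$ at $\delta=0$. So this root of $\beta^2$ is not a root of $\beta^1$ when $\delta_k>0$, and its contribution to $r$ extends analytically with value $-2/V_k$. The other two roots of $\beta^2$ are near the simple roots of $\cos x-\kappa$. There $\beta^1\neq0$, and at $\delta=0$ they contribute $r_0$.
\end{proof}

\begin{lem}\label{lem:surface}
There is a surface $S\subset\M_5$ of even triples with $d=0$, and a point $p\in S$, such that $r(p)=0$ and $d(r|_S)_p\neq0$.
\end{lem}

\begin{proof}
We first work at $\delta=0$, with the seven parameters $(a,x_1,x_2,M)$. Put
\[
N=r_0V_1V_2-2V_1-2V_2.
\]
Take any $a>1$ and $M=1$, and let $x_1,x_2$ be the two solutions of $\cos x=\kappa^{-1}$. These are simple roots of $V$, so $N=0$. We claim that $d(I,N)$ is invertible at this point.

Suppose that $\dot I=0$ and $\dot N=0$. The periods of the genus one triple are then stationary. Let $\theta$ and $T=[\psi,\theta]$ be as in $(*)$ for that triple. The integrals of $\psi\,dx$ from $z_0$ to $x_k$ are also stationary, so
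\begin{equation}\label{eqn:node}
\theta(x_k)=-\dot x_k\,\psi(x_k).
\end{equation}
Hence $T(x_k)=0$, and $(*)$ gives $T=\nu(\cos x-\kappa^{-1})$ for some $\nu\in\R$. Using $\dot\psi=\theta'$ and~\eqref{eqn:node}, we find at $x_k$ that
\[
\dot V_k=[\theta',\psi']+[\psi,\theta'']+\dot x_k[\psi,\psi'']=T''-3[\psi',\theta'].
\]
As $V_k=0$, we have $\psi'=\mu\psi$ at $x_k$, where the first component gives
\[
\mu=\cot x_k-\frac{\sin x_k}{2(a-\cos x_k)}.
\]
Then $[\psi',\theta]=0$ and $[\psi',\theta']=\mu T'$ at $x_k$. Therefore, for both values of $k$,
\[
\dot V_k=T''-3\mu T'=\nu\,\frac{4a\kappa^{-1}-\kappa^{-2}-3}{2(a-\kappa^{-1})}.
\]
The fraction is positive because $1<\kappa<a$. Since $0=\dot N=-2\dot V_1-2\dot V_2$, we get $\nu=0$. By $(*)$, $\dot a$, $\dot M$ and $\theta$ vanish, and by~\eqref{eqn:node} so do the $\dot x_k$. This proves the claim.

Now move $x_1$ and $x_2$ slightly so that $V_1\neq0$ and $V_2=2V_1/(r_0V_1-2)$. Then $N=0$ and $V_1V_2\neq0$. By Lemma~\ref{lem:nodes}, $r=N/(V_1V_2)$ on $\delta=0$, so $r=0$ and $d(I,r)$ has rank seven. The implicit function theorem gives a nearby parameter with $\delta_1,\delta_2>0$ at which the same two statements hold.

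It remains to meet the integrality conditions. Choose a nonzero vector $v$ in the kernel of $d(I,r)$ on the nine-dimensional parameter space. Apply $(*)$ to $v$, this time in genus five, and choose $w\in\R$ with $T(w)\neq0$. The vectors $v$ and $\partial_w$ leave $(I,r)$ stationary, and they move $q(w)$ in the independent directions $\theta(w)$ and $\phi(w)$. So $(I,q(w),r)$ is a submersion from the ten parameters to $\R^9$.

There is therefore a nearby parameter with $r=0$ and $(I,q(w))\in\pi\mathbb{Q}^8$. The level set of $(I,q(w))$ through it is a surface on which $dr\neq0$. Multiply $\beta$ by a common denominator $n$, which divides $r$ by $n^2$. By~\eqref{eqn:integral}, the resulting surface $S$ lies in $\M_5$.
\end{proof}

\begin{thm}\label{thm:singular}
There is a point $p\in\M_5$ in case (a) near which $\M_5$ is the union of two surfaces crossing along a curve. In particular, $\M_5\cap\U_{ab}$ is not a two-dimensional manifold, even topologically.
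\end{thm}

\begin{proof}
Take $S$ and $p$ from Lemma~\ref{lem:surface}, and $Y$ and $s$ from Lemma~\ref{lem:Y}. Choose a local coordinate $y$ on $Y$ with $S=\{y=0\}$. Since $s$ vanishes on $S$, we may write $s=yh$ with $h$ smooth. By Lemma~\ref{lem:Y} and~\eqref{eqn:r},
\[
h\,dy=ds=-\tfrac12\,r\,Q_1\qquad\text{along }S.
\]
Here $Q_1$ is a continuous, nowhere zero linear form on $TY|_S$. It is proportional to $dy$ on the dense set where $r\neq0$, and hence everywhere. Thus $h|_S$ is the product of $r$ with a continuous nonvanishing function, so $h(p)=0$ and $d(h|_S)_p\neq0$. It follows that $y$ and $h$ are two members of a coordinate system on $Y$, in which $\M_5=\{yh=0\}$.

If $\M_5$ were a topological surface near $p$, invariance of domain would make $S$ a neighbourhood of $p$ in $\M_5$. But points with $h=0$ and $y\neq0$ accumulate at $p$.
\end{proof}

\section{Consequences}\label{sec:conseq}

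Lemma~\ref{lem:Y} shows that $\ker d\Phi$ has dimension three at every point of $\E$. So $\M_g\cap\U_{ab}\setminus\E$ is exactly the part of $\M_g\cap\U_{ab}$ on which the period map is a submersion. The exceptional set also has a description without residues.

\begin{lem}\label{lem:E}
A point of $\M_g\cap\U_{ab}$ lies in $\E$ if and only if the linear map
\[
L:(\Pol^{g-1})^2\times\C\to\Pol^{2g+2},\qquad L(u,\lambda)=[b,u]-\lambda P,
\]
has a nonzero kernel.
\end{lem}

\begin{proof}
Suppose that $[b,u]=\lambda P$ with $(u,\lambda)\neq0$. If $\lambda=0$ then $u$ is a nonzero polynomial multiple of $\tilde b$, which would require $d\geq4$. So $\lambda\neq0$, and every common root of $b^1,b^2$ is a root of $P$. Thus $d=0$, and~\eqref{eqn:top} applied to $Qu/\lambda$ gives $R(Q)=0$ for all $Q$.

Conversely, if $d=0$ then $u\mapsto[b,u]$ is injective on $(\Pol^{g+2})^2$, and so maps it onto $\Pol^{2g+5}$. Write $P=[b,u]$. If $R\equiv0$, applying~\eqref{eqn:top} to $u$, $\zeta u$ and $\zeta^2u$ in turn shows that $u\in(\Pol^{g-1})^2$.
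\end{proof}

The statement in the abstract of~\cite{CO}, that the space is a surface on some open and dense set of parameters, therefore survives.

\begin{cor}\label{cor:dense}
The subset $\U'\subset\U_{ab}$ on which $L$ is injective is open and dense, and $\M_g\cap\U'$ is a two-dimensional manifold.
\end{cor}

\begin{proof}
The failure of injectivity is a real-algebraic condition on $\Pol^{2g+2}_\R\times(\Pol^{g+3}_\R)^2$. It does not hold identically: take $b^1,b^2$ coprime and $P$ outside the $2g$-dimensional space $[b,(\Pol^{g-1})^2]$. Now apply Lemma~\ref{lem:E} and Theorem~\ref{thm:smooth}.
\end{proof}

\begin{cor}
For $g\leq1$ the set $\E$ is empty, so all of $\M_g\cap\U_{ab}$ is a two-dimensional manifold.
\end{cor}

\begin{proof}
For $g=0$ the map $L$ is plainly injective. For $g=1$, a point of $\E$ would have $P$ equal to a constant linear combination of $b^1$ and $b^2$, necessarily with real coefficients. Then $\eta\,d\zeta/\zeta^2$ would have no residues and imaginary periods. The residue condition forces $P_1=0$, so $P$ is even. For a suitable $w$ the differential is then a real multiple of $\iu\sqrt{a-\cos x}\,dx$ with $a>1$. Its period around $z_0,\bar z_0$ is real and nonzero, a contradiction.
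\end{proof}

The theorem of~\cite{CO} thus holds as stated for $g=0,1$ and fails for $g=5$. We have not decided whether $\E$ is empty in any other genus.

\end{document}
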